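\documentclass[12pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem]{corollary}
\newtheoremstyle{step}{\topsep}{\topsep}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{step}
\newtheorem{claim}{}
\newcommand{\resetclaims}{\setcounter{claim}{0}}
\numberwithin{equation}{section}

\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defn}[1]{\textbf{#1}}

\title{A polynomial constant for exponentially dense matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that there is an absolute constant $c$ such that, for all $q \geq 2$, a rank-$r$ matroid with no $U_{2,\ell+2}$-minor and more than $\ell^{cn} q^r$ points has a $\PG(n-1,q')$-minor for some $q' > q$.
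This is best possible apart from the value of $c$, so it determines the order of the constant in the exponential case of the Growth Rate Theorem.
It follows that, for $\alpha > \beta > 0$, having $\ell^{\alpha r}$ points forces a projective plane minor of order greater than $\ell^{\beta}$ once the rank exceeds a bound that does not depend on $\ell$.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Write $\eps(M)$ for the number of points of a matroid $M$, and $\U(\ell)$ for the class of matroids with no $U_{2,\ell+2}$-minor.
Say that $M$ is \defn{$(n,\lambda)$-free} if it has no $\PG(n-1,q')$-minor for any prime power $q' > \lambda$.
Throughout, $\ell \geq 2$ and $n \geq 3$ are integers. Our main result bounds the density of these matroids.

\begin{theorem} \label{thm:main}
There is an absolute constant $c$ such that, for every integer $q \geq 2$, every $(n,q)$-free matroid $M \in \U(\ell)$ satisfies $\eps(M) \leq \ell^{cn} q^{r(M)}$.
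\end{theorem}

The base need not be an integer, and Theorem~\ref{thm:main} is a special case of the next statement.

\begin{restatable}{theorem}{generalform} \label{thm:general}
For each real number $\gamma > 1$ there is a constant $c = c(\gamma)$ such that, for every real number $\lambda \geq \gamma$, every $(n,\lambda)$-free matroid $M \in \U(\ell)$ satisfies $\eps(M) \leq \ell^{cn} \lambda^{r(M)}$.
\end{restatable}

As the bound is polynomial in $\ell$, it has content when the rank is fixed and $\ell$ grows.

\begin{restatable}{corollary}{boundedrank} \label{cor:boundedrank}
For all real numbers $\alpha > \beta > 0$ there is a constant $c' = c'(\alpha,\beta)$ such that every matroid $M \in \U(\ell)$ with $r(M) \geq c'n$ and $\eps(M) \geq \ell^{\alpha r(M)}$ has a $\PG(n-1,q)$-minor for some prime power $q > \ell^{\beta}$.
\end{restatable}

This resembles the sum-product theorem of Bourgain, Katz and Tao \cite{BKT}: a large configuration whose projections are all small must involve a large finite field. Here, though, no field is given in advance.

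The qualitative form of Theorem~\ref{thm:main} is due to Geelen and Kabell.

\begin{theorem}[Geelen, Kabell, \cite{GeelenKabell}] \label{thm:geelenkabell}
For all integers $\ell, q \geq 2$ and $n$ there is a number $\alpha(\ell,q,n)$ such that every $(n,q)$-free matroid $M \in \U(\ell)$ satisfies $\eps(M) \leq \alpha(\ell,q,n) q^{r(M)}$.
\end{theorem}

The corresponding statement for real bases is \cite[Theorem 2.1]{GeelenNelson:dhj}.
Theorem~\ref{thm:geelenkabell} is the exponential case of the Growth Rate Theorem \cite{GeelenKungWhittle}, which says that a minor-closed class that omits a line has linear, quadratic or exponential density. It is also a main ingredient in later work on dense matroids, such as \cite{GeelenNelson:points, GeelenNelson:dhj}.

The Growth Rate Theorem leaves open how large its three constants must be.
In the linear case, Nelson, Norin and Rivera Omana \cite{NNR} reduced a doubly exponential bound to a singly exponential one.
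In the quadratic case the known bounds are very large, as is remarked in \cite{AFFMP}, and we do not improve them.
In the exponential case we know of no earlier bound on $\alpha(\ell,q,n)$ that is either polynomial in $\ell$ or singly exponential in $n$. Theorem~\ref{thm:main} is both, and the following example shows that the least valid $\alpha(\ell,q,n)$ is $\ell^{\Theta(n)}$ whenever $q$ is a prime power and $\ell \geq q^6$.

Let $Q$ be the largest power of $q$ that is at most $\ell$, let $r \geq n$, and let $M \in \U(\ell)$ be the matroid represented over $\F_Q$ by the vectors in $\F_Q^{n-2} \times \F_q^{r-n+2}$. (This is similar to the crowns of \cite{NNR}.) Counting the vectors with last entry $1$ gives
\[ \eps(M) \geq Q^{n-2} q^{r-n+1} \geq \ell^{n-2} q^{r-2n+3} \geq \ell^{n/6} q^r . \]
The set $X = \F_Q^{n-2} \times \{0\}$ has rank $n-2$, and $M/X$ is $\F_q$-representable. If some contraction $M/C$ has a $\PG(n-1,q')$-restriction, then one of the lines of this restriction is skew to $X \setminus C$ in $M/C$. So $M/X$ has a $U_{2,q'+1}$-minor, and $q' \leq q$. Thus $M$ is $(n,q)$-free.

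Our proof does not use Theorem~\ref{thm:geelenkabell}. It rests on the following lemma, which lowers the base of an exponential bound at a polynomial cost in the constant. Sections~\ref{sec:entropy} to \ref{sec:lowering} are devoted to it.

\begin{restatable}{lemma}{keylemma} \label{lem:key}
Let $\kappa$ be a positive integer, and let $\lambda \geq 2^{1/\kappa}$ and $b \geq \kappa^2 n$ be real numbers. If $M$ is $(n,\lambda)$-free and $\eps(N) \leq \lambda^{b + 1.05\, r(N)}$ for every minor $N$ of $M$, then $\eps(M) \leq \lambda^{31b + r(M)}$.
\end{restatable}

An entropy inequality shows that, in a suitable minor of a counterexample, two small flats that ought to meet in a point are coplanar with many common lines. We adjoin these families of lines as new points, find a modular restriction of the resulting matroid, and recover a projective geometry from it by contraction.
Adjoining bundles of lines as points is a classical method; see Kantor \cite{Kantor} and Kahn \cite{Kahn}. Bays and Breuillard \cite{BaysBreuillard} deduce modularity from counting in a different setting.

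In Section~\ref{sec:balanced} we obtain a first bound, with a polynomial constant but too large a base, and in Section~\ref{sec:general} we lower that base to $\lambda$. We have not tried to optimize $c$. The proof gives $c < 10^{103}$ in Theorem~\ref{thm:main}.

\section{Definitions}

Matroids are finite, our notation follows Oxley \cite{Oxley}, and logarithms are to base $2$. We abbreviate $A \cup \{x\}$ to $A + x$. Sets $A$ and $B$ are \defn{skew} if $r(A \cup B) = r(A) + r(B)$, and two lines are \defn{coplanar} if their union has rank at most three. We often use submodularity in the form
\[ r(\cl(A) \cap \cl(B)) \leq r(A) + r(B) - r(A \cup B). \]

We need one density bound.

\begin{theorem}[Kung, \cite{Kung}] \label{thm:kung}
If $M \in \U(\ell)$, then $\eps(M) \leq \frac{\ell^{r(M)} - 1}{\ell - 1} \leq \ell^{r(M)}$.
\end{theorem}

We also need a form of Jensen's inequality. If a non-empty set $P$ is partitioned into at most $k$ parts, and $[x]$ denotes the part containing $x$, then
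\begin{equation} \label{eq:jensen}
\sum_{x \in P} \log \frac{|P|}{|[x]|} \leq |P| \log k .
\end{equation}

\section{Entropy} \label{sec:entropy}

In this section $N$ is a simple matroid on a non-empty set $E$. We put $m = |E|$, and $\mu(X) = |X|/m$ for $X \subseteq E$.

For $F \subseteq E$, the \defn{$F$-class} of an element $x$ is
\[ [x]_F = \begin{cases} \cl(F) & \text{if } x \in \cl(F), \\ \cl(F+x) \setminus \cl(F) & \text{otherwise.} \end{cases} \]
The $F$-classes partition $E$, and those other than $\cl(F)$ are the parallel classes of $N/F$. If $F \subseteq G$, then each $G$-class is a union of $F$-classes, and so is each flat containing $F$.

For sets $F, G \subseteq E$ and a flat $Z$ containing $F \cup G$, we define
\[ d(G|F) = \frac1m \sum_{x \in E} \log \frac{|[x]_{F \cup G}|}{|[x]_F|}, \qquad
   d_Z(G|F) = \frac1m \sum_{x \in E \setminus Z} \log \frac{|[x]_{F \cup G}|}{|[x]_F|}. \]
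So $d(G|F)$ is the entropy lost by the class of a uniformly random element when $G$ is contracted after $F$. We omit $F$ when it is empty, and we drop the braces around single elements.
Every summand is non-negative, so $0 \leq d_Z(G|F) \leq d(G|F)$, and both functions are monotone in $G$. They depend only on $\cl(F)$ and $\cl(F \cup G)$. Both obey the chain rule $d(G \cup H|F) = d(G|F) + d(H|F \cup G)$.

The first part of the next lemma is the submodularity of entropy.

\begin{lemma} \label{lem:submodular}
Let $F \subseteq A \cap B$ and let $Z$ be a flat containing $A \cup B$. For $x \notin Z$, let $\nu(x)$ be the number of $F$-classes in $[x]_A \cap [x]_B$. Then
\begin{enumerate}[(i)]
\item $d_Z(A|F) + d_Z(B|F) - d_Z(A \cup B|F) \leq \frac1m \sum_{x \notin Z} \log \nu(x)$, and
\item if $r(A) + r(B) = r(A \cup B) + r(F)$, then $[x]_A \cap [x]_B = [x]_F$ for all $x \notin Z$.
\end{enumerate}
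\end{lemma}

\begin{proof}
Let $P$ be an $(A \cup B)$-class outside $Z$. Grouping the elements of $P$ by the pair $([x]_A,[x]_B)$ shows that
\[ \sum_{x \in P} \frac{|[x]_A|\,|[x]_B|}{|P|\,|[x]_A \cap [x]_B|} \leq |P| . \]
By concavity, the logarithms of these summands have a non-positive sum. Hence the left side of (i) is at most $\frac1m \sum_{x \notin Z} \log (|[x]_A \cap [x]_B| / |[x]_F|)$. Applying (\ref{eq:jensen}) to each of the sets $[x]_A \cap [x]_B$ gives (i).

Under the hypothesis of (ii), the flat $\cl(A+x) \cap \cl(B+x)$ has rank at most $r(F)+1$. It therefore equals $\cl(F+x)$, and (ii) follows.
\end{proof}

\begin{lemma} \label{lem:additive}
If $F_0 \subseteq F$, the set $Y$ is independent in $N/F$, and $Z$ is a flat containing $F \cup Y$, then $d_Z(Y|F) \geq \sum_{y \in Y} d_Z(y|F_0)$.
\end{lemma}

\begin{proof}
Let $Y = \{y_1, \ldots, y_k\}$. Apply both parts of Lemma~\ref{lem:submodular} to $A = F \cup \{y_1, \ldots, y_{i-1}\}$ and $B = F_0 + y_i$, with $F_0$ in place of $F$. This gives $d_Z(y_i|A) \geq d_Z(y_i|F_0)$. Now sum over $i$.
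\end{proof}

When every contraction loses many points, we get lower bounds on the entropy.

\begin{lemma} \label{lem:lower}
Let $\Lambda \geq 1$, suppose that $\eps(N/y) \leq m/\Lambda$ for all $y \in E$, and let $Z \neq E$ be a flat. Then
\begin{enumerate}[(i)]
\item $d_Z(y) \geq (1 - \mu(Z)) \log \big((1-\mu(Z))\Lambda\big)$ for each $y \in Z$, and
\item $d(Z|F) \geq (1 - \mu(Z) - 1/\Lambda) \log \eps((N|Z)/F)$ for each $F \subseteq Z$ with $r(F) < r(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply (\ref{eq:jensen}) to the partition of $E \setminus Z$ into at most $m/\Lambda$ $y$-classes.

For (ii), let $y_1, \ldots, y_T$ represent the points of $(N|Z)/F$. For $x \notin Z$, put $p_i(x) = |[x]_F| / |[x]_{F+y_i}|$ and let $p(x)$ be the mean of $p_1(x), \ldots, p_T(x)$.
By Lemma~\ref{lem:submodular}(ii), an $F$-class outside $Z$ meets each $y_i$-class at most once. So the sum of $p_i$ over an $(F+y_i)$-class outside $Z$ is at most the number of $y_i$-classes that it contains. Hence $\sum_{x \notin Z} p_i(x) \leq \eps(N/y_i)$, and $\sum_{x \notin Z} p(x) \leq m/\Lambda$.

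By Lemma~\ref{lem:submodular}(ii) again, the sets $[x]_{F+y_i} \setminus [x]_F$ are pairwise disjoint, and they lie in $[x]_Z$. Therefore
\[ \frac{|[x]_Z|}{|[x]_F|} \geq 1 + \sum_{i=1}^T \Big(\frac{1}{p_i(x)} - 1\Big) \geq 1 + (1-p(x))T \geq T^{1-p(x)}, \]
where the last step is the weighted AM--GM inequality. Take logarithms and sum over $x \notin Z$.
\end{proof}

Excluding a line gives upper bounds.

\begin{lemma} \label{lem:upper}
If $N \in \U(\ell)$, then each $(F+y)$-class contains at most $\ell$ $F$-classes. Consequently $d(y|F) \leq \log \ell$, and $d(y|F) - d_Z(y|F) \leq \mu(Z) \log \ell$ for each flat $Z$ containing $F+y$.
\end{lemma}

\begin{proof}
We may assume that $y \notin \cl(F)$. The class $\cl(F+y)$ contains at most two $F$-classes. The $F$-classes in any other $(F+y)$-class are the points, other than that of $y$, on a line of $N/F$ through $y$. So there are at most $\ell$ of them. The inequalities follow from (\ref{eq:jensen}).
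\end{proof}

\section{Bundles} \label{sec:bundles}

A \defn{crossing pair} in a simple matroid $N$ is a pair $(A,B)$ of rank-$4$ flats with $r(A \cup B) = 7$. For $x \notin \cl(A \cup B)$, the flat $\cl(A+x) \cap \cl(B+x)$ has rank at most two. We write $\nu_{A,B}(x)$ for the number of its elements outside $\cl(A \cup B)$. In particular, this flat is a line whenever $\nu_{A,B}(x) \geq 2$.

We call $N$ \defn{$(k,\kappa)$-rich} if $r(N) > k$ and there are non-negative weights $w(x)$ on the elements of $N$, with sum at most $1$, such that
\[ \sum_{x \notin Z} w(x) \log \nu_{A,B}(x) \geq \frac{1}{4\kappa} \]
for every crossing pair $(A,B)$ and every flat $Z \supseteq A \cup B$ of rank at most $k$. This property is preserved when $k$ is decreased.

In this section we add the missing points of intersection to a truncation of a rich matroid. The rank function and closure of $N$ are written $r$ and $\cl$, and those of the extension $N^+$ are written $r^+$ and $\cl^+$.

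\begin{lemma} \label{lem:extension}
If $s \geq 12$ and $N$ is $(8s+7,\kappa)$-rich, then there is a simple matroid $N^+$ with $E(N) \subseteq E(N^+)$ such that
\begin{enumerate}[(i)]
\item $r^+(X) = \min\{s, r(X)\}$ for all $X \subseteq E(N)$,
\item each element of $N^+$ is spanned by each of two distinct lines of $N$, and
\item any two coplanar lines of $N^+$ meet.
\end{enumerate}
\end{lemma}

\begin{proof} \resetclaims
A \defn{bundle} is a set of pairwise coplanar lines of $N$ whose union has rank greater than $8s$. So no flat of rank at most $8s$ contains all the lines of a bundle. The lines through an element of $N$ form a bundle, which we identify with that element. For a set $U$ of bundles, let
\[ \rho(U) = \max\, r\Big(\bigcup_{u \in U} L_u\Big) - |U|, \]
where the maximum is over all choices of one line $L_u \in u$ for each $u \in U$.

\begin{claim} \label{clm:generic}
Let $u$ be a bundle and $G \subseteq E(N)$. If $L_0, L \in u$ and $L \not\subseteq \cl(G \cup L_0)$, then $r(G \cup L) \geq r(G \cup L_0)$.
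\end{claim}

Indeed, as $L$ and $L_0$ are coplanar, $r(G \cup L) + 1 \geq r(G \cup L \cup L_0) \geq r(G \cup L_0) + 1$.

\begin{claim} \label{clm:rank}
If $|U| \leq 2s$, then $\rho$ is a matroid rank function on the subsets of $U$.
\end{claim}

We have $\rho(\emptyset) = 0$. Let $V \subseteq U$ and $u \in U \setminus V$. Given a choice of lines for $V$, every line of $u$ raises its rank by at most two, and some line of $u$ raises it by at least one. So $\rho(V) \leq \rho(V+u) \leq \rho(V) + 1$.

Now let $V, W \subseteq U$, and take optimal choices of lines for $V \cup W$ and for $V \cap W$. Consider each $u \in V \cap W$ in turn. At most $4s$ lines are currently chosen, so some $L \in u$ is not in the closure of their union. Use $L$ as the line for $u$ in both choices. By (\ref{clm:generic}), both remain optimal. At the end the two choices agree on $V \cap W$, and the submodularity of $r$ gives $\rho(V \cup W) + \rho(V \cap W) \leq \rho(V) + \rho(W)$. Thus (\ref{clm:rank}) holds.

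\medskip
Call a set $U$ of bundles independent if $\rho(U) = |U| \leq s$. Each instance of the independence axioms involves at most $2s$ bundles, so (\ref{clm:rank}) shows that this defines a matroid $N^+$. It has no loops.

Let $P \subseteq E(N)$ with $|P| \leq s$. Any choice of a line through each element of $P$ has rank at most $r(P) + |P|$. Equality is attained by joining each element of $P$ in turn to an element not spanned by $P$ and the earlier lines. Hence $\rho(P) = r(P)$, which gives (i).

\begin{claim} \label{clm:span}
Let $u$ be a bundle and $G \subseteq E(N)$ with $r(G) < s$. If $r(G \cup L) \leq r(G) + 1$ for all $L \in u$, then $u \in \cl^+(G)$.
\end{claim}

Let $P$ be a basis of $G$; we may assume that $u \notin P$. Any choice of lines for $P+u$ has rank at most $r(G) + 1 + |P|$. So $\rho(P+u) \leq r(G) = \rho(P)$, and (\ref{clm:span}) follows.

\medskip
In particular $u \in \cl^+(L)$ for every $L \in u$, which gives (ii).

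\begin{claim} \label{clm:meet}
If $r^+(\{u_1,u_2\}) = r^+(\{u_3,u_4\}) = 2$ and $r^+(\{u_1,u_2,u_3,u_4\}) = 3$, then some bundle lies in both $\cl^+(\{u_1,u_2\})$ and $\cl^+(\{u_3,u_4\})$.
\end{claim}

Let $U = \{u_1,u_2,u_3,u_4\}$. For $i = 1,2,3,4$, choose $L_i \in u_i$ and $x_i \in L_i$ so that $x_i \notin \cl^+(U \cup \{x_1, \ldots, x_{i-1}\})$. This is possible by (i), because that flat lies in the span of a subset of $E(N)$ of rank at most $11$. Then $\cl^+(L_i) = \cl^+(\{u_i,x_i\})$. It follows that $A = \cl(L_1 \cup L_2)$ and $B = \cl(L_3 \cup L_4)$ form a crossing pair.

By richness, we can successively choose elements $z_1, \ldots, z_{8s+1}$ that are independent in $N/(A \cup B)$ and satisfy $\nu_{A,B}(z_i) \geq 2$. Each $T_i = \cl(A+z_i) \cap \cl(B+z_i)$ is a line. For $i \neq j$, the set $T_i \cup T_j$ lies in $\cl(A+z_i+z_j) \cap \cl(B+z_i+z_j)$, which has rank at most $6+6-9 = 3$. So $v = \{T_1, \ldots, T_{8s+1}\}$ is a bundle, and $v \in \cl^+(A) \cap \cl^+(B)$ by (\ref{clm:span}).

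Since $B \subseteq \cl^+(U+x_3+x_4)$, the flat $\cl^+(A) \cap \cl^+(U+x_3+x_4)$ contains $u_1$, $u_2$ and $v$. Its rank is at most $4+5-7 = 2$, so $v \in \cl^+(\{u_1,u_2\})$. Symmetrically $v \in \cl^+(\{u_3,u_4\})$, and (\ref{clm:meet}) holds.

\medskip
The lemma follows on simplifying $N^+$ in such a way that the elements of $N$ are kept.
\end{proof}

\section{Finding a projective geometry} \label{sec:geometry}

The matroid $N^+$ contains a projective geometry, but we need one that is a minor of $N$. We first recover a dense set of its points, and then use the following lemma.

\begin{lemma} \label{lem:dense}
If $S$ consists of at least a $\frac{1+\sqrt q}{1+q}$ fraction of the points of $\PG(2n-1,q)$, then $\PG(2n-1,q)|S$ has a $\PG(n-1,q)$-minor.
\end{lemma}

\begin{proof}
Consider a set $S$ of density $\sigma \geq \frac{1+\sqrt q}{1+q}$ in a projective geometry over $\F_q$ of rank at least three. For a uniformly random line $L$, the size of $L \cap S$ has mean $(q+1)\sigma \geq 1 + \sqrt q$. Two random distinct points both lie in $S$ with probability at most $\sigma^2$, so the variance is at most $(q+1)\sigma(1-\sigma)$. By Chebyshev's inequality, $|L \cap S| = 1$ with probability at most $(q+1)\sigma(1-\sigma)/q$.

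So, among the pairs $(a,L)$ with $a \in L \cap S$, the fraction with $L \cap S = \{a\}$ is at most $(1-\sigma)/q$. Hence there is some $a \in S$ whose contraction leaves a set that misses at most a $(1-\sigma)/q$ fraction of the points of the contracted geometry. After $n$ such contractions we miss at most a $q^{-n}$ fraction of the points of $\PG(n-1,q)$. There are fewer than $q^n$ points, so we miss none.
\end{proof}

\begin{lemma} \label{lem:geometry}
Let $\kappa$ be a positive integer. If $N$ is $(80\kappa n, \kappa)$-rich and has a line $L_0$ with $|L_0| \geq 3$, then $N$ has a $\PG(n-1,q)$-minor for some prime power $q \geq |L_0| - 1$.
\end{lemma}

\begin{proof} \resetclaims
Let $s = 2n + 20\kappa + 1$. Then $8s + 7 \leq 80\kappa n$, so Lemma~\ref{lem:extension} provides a matroid $N^+$. Let $w$ be the weights in the definition of richness. For $u \in E(N^+)$ and $x \in E(N) \setminus \{u\}$, let $f_u(x)$ be the number of elements of $E(N) \setminus \{u\}$ on the line $\cl^+(\{u,x\})$.

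\begin{claim} \label{clm:secants}
If $u \in E(N^+)$, $G \subseteq E(N)$, $r(G) < s$ and $u \in \cl^+(G)$, then
\[ \sum_{x \in E(N) \setminus \cl(G)} w(x) \log f_u(x) \geq \frac{1}{4\kappa}. \]
\end{claim}

Take distinct lines $L, L'$ of $N$ that both span $u$; then $r(L \cup L') = 3$. Take four elements that are independent in $N/(L \cup L')$, add two of them to $L$ and the other two to $L'$, and form the closures. This gives a crossing pair $(A,B)$ with $u \in \cl^+(A) \cap \cl^+(B)$.
Let $Z = \cl(A \cup B \cup G)$. For $x \in E(N) \setminus Z$, the flat $\cl^+(A+x) \cap \cl^+(B+x)$ has rank at most two, so it is the line $\cl^+(\{u,x\})$. Thus $f_u(x) \geq \nu_{A,B}(x)$, and richness gives (\ref{clm:secants}).

\begin{claim} \label{clm:subspace}
There are a prime power $q \geq |L_0| - 1$ and a set $X \subseteq E(N^+)$ such that $N^+|X \cong \PG(2n-1,q)$ and $X$ has a basis $J \subseteq E(N)$.
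\end{claim}

For elements of $N^+$, write $u \sim v$ if $u = v$ or the line through $u$ and $v$ has at least three points. This is an equivalence relation. Indeed, if $u \sim v \sim v'$ are not collinear, then a line joining third points of $uv$ and $vv'$ meets $uv'$ in a third point.
Let $P$ be the equivalence class containing $L_0$. It contains the line through any two of its points, these lines have at least three points, and coplanar lines meet. So $P$, with its lines, is a projective space. Every flat of $N^+$ meets $P$ in a subspace.

Fix $u \in L_0$. If $f_u(x) \geq 2$ then $x \in P$. So repeated use of (\ref{clm:secants}) extends $\{u\}$ to a $2n$-element independent set $J$ of $N$ contained in $P$. This set is also independent in the projective space $P$. By the Veblen--Young Theorem (see \cite[Section 6.1]{Oxley}), a finite projective space of rank at least four is a projective geometry over some field $\F_q$. Here $q + 1 \geq |L_0|$.

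Let $X$ be the subspace of $P$ generated by $J$. Every flat of $N^+|X$ is a subspace, so $N^+|X$ is a quotient of $\PG(2n-1,q)$. It has rank $2n$, and a quotient of the same rank is the matroid itself (see \cite[Section 7.3]{Oxley}). This establishes (\ref{clm:subspace}).

\medskip
Say that $x$ \defn{covers} an element $u \in X$ if $f_u(x) \geq 2$. A line through $u$ with at least three points lies in $P$, so $f_u(x) \leq q$. Suppose that $J \subseteq G \subseteq E(N)$ and $r(G) < s$. By (\ref{clm:secants}), each $u \in X$ is covered by elements outside $\cl(G)$ of total weight at least $\theta = 1/(4\kappa \log q)$. So for any subset of $X$, some element outside $\cl(G)$ covers at least a $\theta$ fraction of that subset.

We can thus greedily choose a set $C$ of $20\kappa$ elements, independent in $N/J$, that together cover a set $S \subseteq X$ with
\[ \frac{|S|}{|X|} \geq 1 - (1-\theta)^{20\kappa} \geq 1 - e^{-5/\log q} \geq \frac{5}{5 + \log q} \geq \frac{1+\sqrt q}{1+q}. \]
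The last inequality holds because $\log q \leq 3(\sqrt q - 1)$ and $3(\sqrt q+1) \le 5\sqrt q$ for $q \geq 3$, and it is checked directly for $q = 2$.

For each $u \in S$, take $x \in C$ covering $u$ and an element $u' \in E(N) \setminus \{u,x\}$ on the line through $u$ and $x$. The set $C$ is skew to $X$, and $u'$ is parallel to $u$ in $N^+/C$. So the restriction of $N^+/C$ to $S' = \{u' : u \in S\}$ is isomorphic to $N^+|S$. As $r^+(C \cup S') < s$, this restriction equals $(N/C)|S'$. Lemma~\ref{lem:dense} completes the proof.
\end{proof}

\section{Lowering the base} \label{sec:lowering}

We are ready for the main lemma. As in \cite{GeelenKabell}, we pass to a minor-minimal dense matroid, so that contracting any element loses many points.

\keylemma*

\begin{proof} \resetclaims
Put $D = \log \lambda \geq 1/\kappa$, and note that
\[ \lambda - 1 \geq \tfrac{1}{2\kappa} \geq 2^{-\kappa} \geq \lambda^{-\kappa^2} \geq \lambda^{-b}. \]
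Suppose that the lemma fails for $M$, and let $N$ be a minimal minor of $M$ such that $\eps(N) > \lambda^{31b}(\lambda^{r(N)} - 1)$. Then $N$ is simple and has rank $r \geq 1$. We use the notation of Section~\ref{sec:entropy} for $N$.

\begin{claim} \label{clm:minimal}
We have $r \geq 500b$. Each element $y$ satisfies $\lambda\, \eps(N/y) < m - \lambda^{30b}$, and each flat $Z$ satisfies $\mu(Z) \leq \lambda^{r(Z) - r}$.
\end{claim}

First, $\lambda^{b + 1.05r} \geq m > \lambda^{31b} \lambda^{r-1} (\lambda - 1) \geq \lambda^{30b + r - 1}$, so $r > 580b - 20 \geq 500b$. By minimality,
\[ \lambda\, \eps(N/y) \leq \lambda^{31b}(\lambda^r - \lambda) < m - \lambda^{31b}(\lambda - 1) \leq m - \lambda^{30b}, \]
and a proper flat $Z$ has $|Z| \leq \lambda^{31b}(\lambda^{r(Z)} - 1) \leq \lambda^{r(Z)-r} m$. So (\ref{clm:minimal}) holds.

\medskip
Choose a flat $F$ that maximizes $d(F) - 1.1 D\, r(F)$. Then
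\begin{equation} \label{eq:heavy}
d(G|F) \leq 1.1 D\, (r(F \cup G) - r(F)) \quad \text{for all } G \subseteq E.
\end{equation}
The maximum is non-negative, as $d(\emptyset) = 0$. Each $F$-class lies in a flat of rank at most $r(F)+1$, so $1.1 D\, r(F) \leq d(F) \leq D(b + 1.05(r(F)+1))$. Hence $r(F) \leq 20b + 21 \leq 27b$, and every element $y$ satisfies
\begin{equation} \label{eq:small}
|\cl(F+y)| \leq \lambda^{b + 1.05(20b+22)} \leq \lambda^{30b}.
\end{equation}

\begin{claim} \label{clm:rich}
$\si(N/F)$ is $(80\kappa n, \kappa)$-rich.
\end{claim}

Its rank is at least $473b > 80\kappa n$. Give each parallel class $P$ of $N/F$ the weight $\mu(P)$. Consider a crossing pair of $\si(N/F)$ and a flat of rank at most $80\kappa n$ containing it, and let $A, B, Z \supseteq F$ be the corresponding flats of $N$.

Since $r(Z) \leq 107b \leq r - 10\kappa^2$, we have $\mu(Z) \leq 2^{-10\kappa} \leq 2^{-10}/\kappa$ by (\ref{clm:minimal}). Lemma~\ref{lem:lower}(i), with $\Lambda = \lambda$, shows that each $y \in Z$ satisfies
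\[ d_Z(y) \geq (1 - \mu(Z))(D - 2\mu(Z)) \geq (1 - 2^{-10})(1 - 2^{-9}) D \geq 0.997 D. \]
By Lemma~\ref{lem:additive} with $F_0 = \emptyset$, both $d_Z(A|F)$ and $d_Z(B|F)$ are at least $3.988D$. By (\ref{eq:heavy}), $d_Z(A \cup B|F) \leq 7.7D$. So Lemma~\ref{lem:submodular}(i) yields
\[ \frac1m \sum_{x \notin Z} \log \nu(x) \geq 0.276 D \geq \frac{1}{4\kappa}. \]
Here $\nu(x)$ counts the parallel classes of $N/F$ in
\[ [x]_A \cap [x]_B = (\cl(A+x) \cap \cl(B+x)) \setminus \cl(A \cup B), \]
so this is the inequality required for (\ref{clm:rich}).

\medskip
As $M$ is $(n,\lambda)$-free, Lemma~\ref{lem:geometry} implies that every line of $N/F$ has at most $\lambda + 1$ points. Fix $y \notin F$. A line of $N$ through $y$ that is not contained in $\cl(F+y)$ is skew to $F$, so it has at most $\lambda$ elements besides $y$. There are $\eps(N/y)$ lines through $y$. By (\ref{eq:small}), we get $m \leq \lambda\, \eps(N/y) + \lambda^{30b}$, which contradicts (\ref{clm:minimal}).
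\end{proof}

\section{Finding a balanced minor} \label{sec:balanced}

We could start from Theorem~\ref{thm:kung} and apply Lemma~\ref{lem:key} repeatedly. For fixed $\lambda$, however, that takes on the order of $\log\log \ell$ steps and gives a constant that is only quasi-polynomial in $\ell$. The lemma of this section provides a better starting point. Its proof finds a minor of large rank none of whose own minors is much denser, and applies Lemma~\ref{lem:key} there once.

\begin{lemma} \label{lem:start}
Let $h = 10^{10} n$ and $\lambda \geq 2$. If $M \in \U(\ell)$ is $(n,\lambda)$-free, then $\eps(M) \leq \ell^{2h} \lambda^{20\, r(M)}$.
\end{lemma}

\begin{proof} \resetclaims
Suppose not. Let $\psi(j) = \sum_{i=1}^j \min\{1, h^2/i^2\}$, so that $\psi(j) \leq 2h$ for all $j$. Choose a simple minor $N$ of $M$ that maximizes
\[ \eps(N)\, \ell^{-\psi(r(N))} \lambda^{-20\, r(N)}, \]
and use the notation of Section~\ref{sec:entropy} for $N$. The maximum exceeds $1$, so Theorem~\ref{thm:kung} implies that $R = r(N)/h > 1$. By maximality, every set $K$, flat $Z$ and element $y$ satisfy
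\begin{equation} \label{eq:extremal}
\begin{gathered}
\eps(N/K) \leq 2^{-20\, r(K)} m, \qquad \mu(Z) \leq 2^{-20(r(N) - r(Z))}, \\
\eps(N/y) \leq \lambda^{-20} \ell^{-1/R^2} m.
\end{gathered}
\end{equation}
There are at most $2\eps(N/y)$ $y$-classes, so (\ref{eq:jensen}) gives $d(y) \geq D_0$ for all $y$, where
\[ D_0 = 19 \log \lambda + R^{-2} \log \ell. \]

We fix the parameters
\[ \eta = 10^{-4}, \quad k = \lceil \sqrt R\, \rceil, \quad \delta = 2^{-19k}, \quad I = 3k/\eta, \quad t = kn/\eta. \]
Then $k \geq 2$, and $I$ and $t$ are integers.

\begin{claim} \label{clm:parameters}
We have $\log \ell < (1+\eta)^I D_0$, $(I+1)\delta \leq 1$, and $(I+1)\delta \log \ell \leq \eta D_0$. Every flat $Z$ of rank at most $3tI$ has $\mu(Z) \leq \delta/2$.
\end{claim}

The first three follow from $\log \ell \leq k^4 D_0 < 8^k D_0$, from $(1+\eta)^I \geq 8^k$, and from $(I+1)\delta\, 8^k \leq 4k\, 2^{-16k}/\eta \leq \eta$. As $k^2 \leq 4R$, we have $3tI = 9k^2 n/\eta^2 \leq r(N)/2$. So (\ref{eq:extremal}) gives $\mu(Z) \leq 2^{-10\, r(N)} \leq 2^{-20k} \leq \delta/2$, and (\ref{clm:parameters}) holds.

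\medskip
Call $a \in \{0, \ldots, I\}$ \defn{attained} if there is a flat $F$ of rank at most $3ta$ such that the set
\[ X = \{y \in E : d(y|F) \geq (1+\eta)^a D_0\} \]
has $\mu(X) \geq (I+1-a)\delta$. The empty flat shows that $0$ is attained. By (\ref{clm:parameters}) and Lemma~\ref{lem:upper}, $I$ is not. So we can fix $a < I$ such that $a$ is attained and $a+1$ is not. We fix corresponding sets $F$ and $X$, and put $D = (1+\eta)^a D_0$.

An element $y$ is \defn{cheap for} a set $H$ if $y \notin \cl(H)$ and $d(y|H) < (1+\eta)D$.

\begin{claim} \label{clm:cheap}
If $r(H) \leq r(F) + 3t$, then at most $(I+1)\delta m$ elements fail to be cheap for $H$, and at least $\delta m/2$ elements of $X$ are cheap for $H$.
\end{claim}

Since $a+1$ is not attained, fewer than $(I-a)\delta m$ elements $y$ have $d(y|H) \geq (1+\eta)D$. By (\ref{clm:parameters}), at most $\delta m/2$ elements lie in $\cl(H)$. Both assertions of (\ref{clm:cheap}) follow.

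\begin{claim} \label{clm:independent}
If $Y \subseteq X$ is independent in $N/F$ and $|Y| \leq 3t$, then $d(Y|F) \geq (1-\eta) D |Y|$.
\end{claim}

Let $Z = \cl(F \cup Y)$. By Lemma~\ref{lem:upper} and (\ref{clm:parameters}), each $y \in Y$ has $d_Z(y|F) \geq D - \mu(Z) \log \ell \geq (1-\eta)D$. Now (\ref{clm:independent}) follows from Lemma~\ref{lem:additive} with $F_0 = F$.

\begin{claim} \label{clm:large}
There is a flat $W \supseteq F$ such that $N' = (N|W)/F$ has rank $t+1$, $d(W|F) \leq (t+1)(1+\eta)D$, and $\log \eps(N') \geq (1-2\eta) tD$.
\end{claim}

Using (\ref{clm:cheap}), choose $Y = \{y_1, \ldots, y_t\} \subseteq X$ so that each $y_i$ is cheap for $F \cup \{y_1, \ldots, y_{i-1}\}$. Let $f(x)$ be the number of $F$-classes in $[x]_{F \cup Y}$. By (\ref{eq:jensen}) and (\ref{clm:independent}),
\[ \frac1m \sum_{x \in E} \log f(x) \geq d(Y|F) \geq (1-\eta) tD. \]
Lemma~\ref{lem:upper} gives $f(x) \leq \ell^t$. So the elements that are not cheap for $F \cup Y$ contribute at most $(I+1)\delta\, t \log \ell \leq \eta tD$ to the left side. Hence some element $x_0$ is cheap for $F \cup Y$ and has $\log f(x_0) \geq (1-2\eta)tD$. Let $W = \cl(F \cup Y + x_0)$. Then $\eps(N') \geq f(x_0)$, and the chain rule bounds $d(W|F)$. This gives (\ref{clm:large}).

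\begin{claim} \label{clm:balanced}
Every minor $N''$ of $N'$ satisfies $\eps(N'') \leq 2^{(r(N'') + 10\eta t) D}$.
\end{claim}

Each minor of $N'$ is a spanning restriction of a contraction of $N'$. So we may assume that $N'' = (N|W)/G$ for a flat $G$ with $F \subseteq G \subsetneq W$. Let $g = r(G) - r(F)$ and $j = \max\{0, g-k\}$, so that $j \leq t$.

The flat $G$ need not contain any elements of $X$, so we enlarge it. We construct $x_1, x_1', \ldots, x_j, x_j' \in X$ such that
\begin{enumerate}[(a)]
\item each $x_i$ is cheap for $W \cup \{x_1, \ldots, x_{i-1}\}$,
\item each $x_i'$ lies in $\cl(G + x_i)$, and
\item these $2j$ elements are distinct and independent in $N/F$.
\end{enumerate}
Suppose that $i \leq j$ and that the first $i-1$ pairs have been chosen. Let $P$ be their union with $F$. Then $r(P) = r(F) + 2(i-1)$ and $r(P \cup G) = r(F) + g + i - 1$. The difference is $g - i + 1 \geq k$, so $G$ contains an independent $k$-element set $K$ that is skew to $P$.

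By (\ref{clm:cheap}), at least $\delta m/2$ elements of $X$ are cheap for $W \cup \{x_1, \ldots, x_{i-1}\}$. None of them lies in $\cl(K \cup P)$. Since $\delta m/2 > 2^{-20k} m \geq \eps(N/K)$, two of them, $x_i$ and $x_i'$, lie in the same $K$-class. These satisfy (a) and (b). Lemma~\ref{lem:submodular}(ii) gives $[x_i]_K \cap [x_i]_P = \{x_i\}$, so $x_i' \notin \cl(P + x_i)$, and (c) holds too.

Let $S = \{x_1, \ldots, x_j\}$ and $Z = \cl(W \cup S)$. By (a) and (\ref{clm:large}), $d(Z|F) \leq (t+1+j)(1+\eta)D$. By (b), (c) and (\ref{clm:independent}), $d(G \cup S|F) \geq 2j(1-\eta)D$. We also have $t+1-j \leq r(N'') + k$ and $k \leq \eta t$. Therefore
\[ d(Z|G \cup S) \leq (t+1-j)D + \eta(t+1+3j)D \leq (r(N'') + 6\eta t) D. \]
As $S$ is skew to $W$, the matroid $(N|Z)/(G \cup S)$ has $N''$ as a restriction. So Lemma~\ref{lem:lower}(ii), with $\Lambda = 2^{20}$, gives
\[ d(Z|G \cup S) \geq (1 - \delta/2 - 2^{-20}) \log \eps(N'') \geq (1-\eta) \log \eps(N''). \]
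Since $r(N'') \leq t+1$, the last two displays imply (\ref{clm:balanced}).

\medskip
Let $\lambda' = 2^{D/1.05}$ and $b = 10.5\eta t$. Then $\lambda' \geq \lambda \geq 2$ and $b \geq n$. The matroid $N'$ is $(n,\lambda')$-free, and (\ref{clm:balanced}) says that it satisfies the hypothesis of Lemma~\ref{lem:key} for $\lambda'$, $b$ and $\kappa = 1$. Hence
\[ \log \eps(N') \leq \frac{(31b + t + 1) D}{1.05} = \Big(0.031t + \frac{t+1}{1.05}\Big) D < 0.99\, tD, \]
which contradicts (\ref{clm:large}).
\end{proof}

\section{General bases} \label{sec:general}

It remains to combine Lemmas~\ref{lem:key} and \ref{lem:start}.

\generalform*

\begin{proof}
Let $\kappa = \lceil 1/\log \gamma \rceil$, and let $j$ be the least integer with $1.05^j \geq 20\kappa$. Put $c_0 = 2 \cdot 10^{10} \kappa^3$ and $c = 31^j c_0$. By Theorem~\ref{thm:kung}, we may assume that $\lambda < \ell$.

For $0 \leq i \leq j$, let $\lambda_i = \lambda^{1.05^i}$ and $B_i = \ell^{31^{j-i} c_0 n}$. We show by downward induction on $i$ that
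\[ \eps(N) \leq B_i \lambda_i^{r(N)} \quad \text{for every minor } N \text{ of } M. \]
For $i = j$, this follows from Lemma~\ref{lem:start} with $\lambda^{\kappa} \geq 2$ in place of $\lambda$.
Let $i < j$, assume the bound for $i+1$, and define $b$ by $\lambda_i^b = B_{i+1}$. Since $\lambda_i \leq \ell^{20\kappa}$, we have $b \geq c_0 n/(20\kappa) \geq \kappa^2 n$. Every minor of $M$ is $(n,\lambda_i)$-free, so Lemma~\ref{lem:key} applies to each of them and gives the bound for $i$. The case $i = 0$ is the theorem.
\end{proof}

For $\gamma = 2$ we have $\kappa = 1$ and $j = 62$. So Theorem~\ref{thm:main} holds with $c = 2 \cdot 10^{10} \cdot 31^{62} < 10^{103}$. We finish with the corollary.

\boundedrank*

\begin{proof}
Let $c = c(2^{\beta})$ be given by Theorem~\ref{thm:general}, and take any $c' > c/(\alpha - \beta)$. With $\lambda = \ell^{\beta} \geq 2^{\beta}$, we have $\eps(M) \geq \ell^{(\alpha-\beta) r(M)} \lambda^{r(M)} > \ell^{cn} \lambda^{r(M)}$. So $M$ is not $(n,\lambda)$-free.
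\end{proof}

\end{document}
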